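\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\var}{\varphi}
\newcommand{\lam}{\lambda}
\newcommand{\bell}{\mbox{\boldmath$\ell$}}

\numberwithin{equation}{section}
\newtheorem{mtheorem}[equation]{Main Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\title[Length functions on $\Z^d$]{Length Functions on $\Z^d$ Give
Compact Quantum Metric Spaces: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L87; Secondary 58B34}

\begin{abstract}
Let $\ell$ be a word length on $\Z^d$, or the restriction of a norm on
$\R^d$. Rieffel proved that commutators with multiplication by $\ell$
make each twisted group $C^*$-algebra of $\Z^d$ a compact quantum
metric space. We give a short proof from the definitions. One
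summation by parts against the weight $e^{-t\ell}$ shows that the
coordinate functions are, modulo constants, limits of linear
combinations of translates of $\ell$ with coefficients bounded in
$\bell^1$. Hence the commutator with $\ell$ dominates the partial
derivatives, and Fej\'er's kernel does the rest.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Connes \cite{C} observed that a length function on a discrete group
can play the part of a Dirac operator for the group $C^*$-algebra, and
that it then measures distances between states. Rieffel \cite{R1},
\cite{R2} singled out the requirement that such a distance should
induce the weak-$*$ topology, and in \cite{R3} he verified it for the
natural length functions on $\Z^d$. Our purpose is to give a simpler
proof of his theorem.

Here is the setting. Let $G=\Z^d$, and let $c$ be a $2$-cocycle on $G$
with values in the unit circle, normalized so that $c(x,0)=c(0,x)=1$.
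The twisted group $C^*$-algebra $A=C^*(G,c)$ contains the space
$C_c(G)$ of finitely supported functions as a dense $*$-subalgebra.
Its regular representation $\lam$ acts on the standard basis of
$\bell^2(G)$ by
\[
\lam_y\delta_x=c(y,x)\delta_{x+y},\qquad
\lam_f=\sum_y f(y)\lam_y\quad (f\in C_c(G)).
\]
As $G$ is amenable, $\lam$ is faithful \cite{ZM}, and we write $\|f\|$
for $\|\lam_f\|$. A length function on $G$ is an even, subadditive
function $\ell:G\to[0,\infty)$ whose only zero is at $0$. Writing
$M_h$ for multiplication by a function $h$, we put
\begin{align*}
L_\ell(f)&=\|[M_\ell,\lam_f]\|,\\
\rho_\ell(\mu,\nu)&=\sup\{|\mu(f)-\nu(f)|: f\in C_c(G),\ L_\ell(f)\le1\}
\end{align*}
for $f\in C_c(G)$ and for states $\mu,\nu$ of $A$. One calls $L_\ell$
a {\em Lip-norm} if $\rho_\ell$ induces the weak-$*$ topology on the
state space.

\begin{mtheorem}[Rieffel \cite{R3}]
\label{main}
Suppose that $\ell$ is the word length of a finite generating set of
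$\Z^d$, or is obtained by restricting a norm from $\R^d$ to $\Z^d$.
Then $L_\ell$ is a Lip-norm on $C^*(\Z^d,c)$ for every $2$-cocycle
$c$.
\end{mtheorem}

Rieffel's strategy, which we keep, is to show that $L_\ell$ dominates
the derivations of the dual action of the $d$-torus. He carries it out
in the cosphere algebra, by finding enough finite orbits in the metric
(or horofunction) boundary of $G$. Norms and word lengths need
separate geometric arguments, the latter going through the faces of
the convex hull of the generating set.

Two other approaches have appeared since. Christ and Rieffel \cite{CR}
treat all length functions of bounded doubling, on any discrete group.
They cut $f$ into annular pieces at infinitely many scales, and
control the pieces with an auxiliary seminorm. Twisted versions are
due to Long and Wu \cite{LW1}, \cite{LW2}. Closer to our argument is
the work of Klisse \cite{K1} on crossed products. He applies invariant
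means to Rieffel's functions
\[
\var_x(z)=\ell(z)-\ell(z-x)
\]
and obtains homomorphisms from $G$ to $\R$. One must then prove that
these homomorphisms span, and for this he uses results from metric
geometry that compare a length function with its stable norm. (For
other groups the picture is mixed. Word lengths on hyperbolic groups
give Lip-norms \cite{OR}, but some word lengths on lamplighter groups
do not \cite{K2}, \cite{AK}.)

We replace the invariant means by explicit {\em signed} weights, which
return the coordinate functions themselves:
\[
x_j=\lim_{t\downarrow0}\
\frac{\sum_z t z_j\,e^{-t\ell(z)}\,\var_x(z)}{\sum_z e^{-t\ell(z)}}.
\]
This is a discrete form of the integration by parts
$\int z_j(\partial_kV)e^{-V}dz=\delta_{jk}\int e^{-V}dz$, which
statisticians know from the Cram\'er--Rao inequality and from Stein's
identity \cite{St}. With this formula there is no spanning problem to
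solve, and we need no boundary, convex geometry, stable norm or
decomposition into scales. Word lengths and norms are treated
together, and the cocycle identity is used only once.

In Section~\ref{sec1} we estimate the commutators that come from
combinations of translates of $\ell$. In Section~\ref{sec2} we prove
the formula above and deduce the bound for the derivations.
Section~\ref{sec3} completes the proof, without appeal to any
criterion for Lip-norms. Section~\ref{sec4} describes the exact range
of the method.

\section{Translates of the Dirac operator}
\label{sec1}

In this section $\ell$ is any length function on $G$. For a function
$h$ on $G$ and $f\in C_c(G)$, we regard $[M_h,\lam_f]$ as an operator
on the dense subspace $C_c(G)$ of $\bell^2(G)$, extended by continuity
when it is bounded. Its matrix entries are
\begin{equation}
\label{entries}
\langle[M_h,\lam_f]\delta_y,\delta_x\rangle
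=(h(x)-h(y))\,f(x-y)\,c(x-y,y).
\end{equation}
In particular $[M_\ell,\lam_x]=M_{\var_x}\lam_x$. The triangle
inequality gives $\|\var_x\|_\infty\le\ell(x)$. So
$L_\ell(\delta_x)\le\ell(x)$, and $L_\ell$ is finite on $C_c(G)$.

The following lemma rests on conjugation by right translations, a
device which is also used in \cite{CR}.

\begin{lemma}
\label{translate}
Let $w\in\bell^1(G)$, and set $h(x)=\sum_z w(z)\var_x(z)$. Then for
all $f\in C_c(G)$,
\[
\|[M_h,\lam_f]\|\le\|w\|_1L_\ell(f).
\]
\end{lemma}

\begin{proof}
Define unitaries $R_z$ by $R_z\delta_x=c(x,z)\delta_{x+z}$. The
cocycle identity
\[
c(y,x)c(y+x,z)=c(y,x+z)c(x,z)
\]
says that $R_z\lam_y=\lam_yR_z$. Also $R_zM_\ell R_z^*$ is
multiplication by $\ell(\cdot-z)$. Thus
$R_z[M_\ell,\lam_f]R_z^*=[M_{\ell(\cdot-z)},\lam_f]$. Since $\ell$ is
even,
\[
h(x)-h(y)=-\sum_z w(z)\bigl(\ell(x-z)-\ell(y-z)\bigr).
\]
So by \eqref{entries} the operator $[M_h,\lam_f]$ has the same matrix
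as the norm-convergent sum $-\sum_z w(z)R_z[M_\ell,\lam_f]R_z^*$,
whose norm is at most $\|w\|_1L_\ell(f)$.
\end{proof}

\section{Coordinates from length functions}
\label{sec2}

Write $|x|=|x_1|+\dots+|x_d|$ for $x\in\R^d$. In this section and the
next we assume only that $\ell$ is a length function for which there
are constants $a,b>0$ with
\begin{equation}
\label{compare}
a|x|\le\ell(x)\le b|x|\qquad(x\in G).
\end{equation}
The upper bound always holds, by subadditivity, with $b$ the largest
length of a standard basis vector. For the word length of a finite
generating set $S$, the lower bound holds with
$a^{-1}=\max_{s\in S}|s|$. For the restriction of a norm it holds
because all norms on $\R^d$ are equivalent. Thus \eqref{compare}
covers both cases of the Main Theorem. We set $C=(2/a)(2b/a)^d$.

Fix $j\in\{1,\dots,d\}$. For $t>0$ define functions on $G$ by
\[
p_t(z)=\frac{e^{-t\ell(z)}}{\sum_y e^{-t\ell(y)}},
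\qquad w_t(z)=t\,z_j\,p_t(z).
\]
By \eqref{compare} they decay exponentially, so all the sums below
converge absolutely.

\begin{lemma}
\label{key}
We have $\limsup_{t\downarrow0}\|w_t\|_1\le C$, and for each $x\in G$
\[
\lim_{t\downarrow0}\ \sum_z w_t(z)\var_x(z)=x_j.
\]
\end{lemma}

\begin{proof}
Summing geometric series gives $\sum_z e^{-s|z|}=\coth^d(s/2)$ for
$s>0$. From \eqref{compare} and the inequality
$t|z_j|\le(2/a)e^{at|z|/2}$ we therefore get
\[
\|w_t\|_1\le\frac2a\cdot\frac{\sum_z e^{-at|z|/2}}{\sum_z e^{-bt|z|}}
=\frac2a\left(\frac{\coth(at/4)}{\coth(bt/2)}\right)^{d},
\]
and the right side tends to $C$ as $t\downarrow0$.

Since $p_t$ is even and has sum $1$, we have $\sum_z z_jp_t(z)=0$ and
$\sum_z z_jp_t(z-x)=x_j$. Subtract these, and use
$p_t(z-x)=p_t(z)e^{t\var_x(z)}$. The result is
\[
x_j=\sum_z w_t(z)\,\frac{e^{t\var_x(z)}-1}{t}.
\]
For fixed $x$ the function $\var_x$ is bounded, so
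$(e^{t\var_x}-1)/t$ converges to $\var_x$ uniformly on $G$ as
$t\downarrow0$. Since $\|w_t\|_1$ stays bounded, the limit formula
follows.
\end{proof}

For $f\in C_c(G)$ set $(X_jf)(x)=x_jf(x)$. The $iX_j$ are the usual
partial derivatives on the non-commutative torus $A$.

\begin{proposition}
\label{derivative}
For each $j$ and all $f\in C_c(G)$ we have $\|X_jf\|\le CL_\ell(f)$.
\end{proposition}

\begin{proof}
Let $h_t(x)=\sum_z w_t(z)\var_x(z)$. By Lemma~\ref{key} and
\eqref{entries}, the $(x,y)$ entry of $[M_{h_t},\lam_f]$ converges to
$(x_j-y_j)f(x-y)c(x-y,y)$, which is the $(x,y)$ entry of
$\lam_{X_jf}$. So for finitely supported unit vectors $\xi$ and
$\eta$, Lemmas~\ref{translate} and~\ref{key} give
\[
|\langle\lam_{X_jf}\xi,\eta\rangle|
=\lim_{t\downarrow0}|\langle[M_{h_t},\lam_f]\xi,\eta\rangle|
\le CL_\ell(f).\qedhere
\]
\end{proof}

\section{Word lengths and norms give Lip-norms}
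\label{sec3}

What remains is a standard smoothing argument. It is the case of the
torus in Rieffel's treatment of compact group actions \cite{R1}, and
we give it in full.

On $Q=[-\pi,\pi]^d$ let $F_n$ be Fej\'er's kernel,
\[
F_n(\theta)=\prod_{j=1}^d\frac1{2\pi n}
\left(\frac{\sin(n\theta_j/2)}{\sin(\theta_j/2)}\right)^2 .
\]
It is non-negative and has integral $1$, and its Fourier coefficients
\[
k_n(x)=\int_Q e^{i\theta\cdot x}F_n(\theta)\,d\theta
=\prod_{j=1}^d\max(0,\,1-|x_j|/n)
\]
have finite support. The mass of $F_n$ concentrates at $0$ as
$n\to\infty$, so that $\e_n=\int_Q|\theta|F_n(\theta)\,d\theta$ tends
to $0$. We write $k_nf$ for the pointwise product.

\begin{lemma}
\label{fejer}
For all $f\in C_c(G)$ we have $\|f-k_nf\|\le C\e_nL_\ell(f)$.
\end{lemma}

\begin{proof}
For $\theta\in\R^d$ set $(\beta_\theta f)(x)=e^{i\theta\cdot x}f(x)$.
The map $\beta_\theta$ is isometric, since $\lam_{\beta_\theta f}$ is
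the conjugate of $\lam_f$ by the unitary of multiplication by
$e^{i\theta\cdot x}$. Differentiating $s\mapsto\beta_{s\theta}f$, we
find
\[
\beta_\theta f-f=i\sum_j\theta_j\int_0^1\beta_{s\theta}(X_jf)\,ds.
\]
Hence $\|f-\beta_\theta f\|\le C|\theta|L_\ell(f)$ by
Proposition~\ref{derivative}. Now apply this estimate in the identity
$f-k_nf=\int_Q(f-\beta_\theta f)F_n(\theta)\,d\theta$.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main}]
Let $\mu$ and $\nu$ be states of $A$, and let $L_\ell(f)\le1$. Taking
$h=\ell$ and $y=0$ in \eqref{entries} shows that
$\ell(x)|f(x)|\le1$ for all $x$. Apply $\mu-\nu$ to
$f=(f-k_nf)+k_nf$. Since $\mu-\nu$ has norm at most $2$ and vanishes
on the identity element $\delta_0$, Lemma~\ref{fejer} yields, on
taking the supremum over $f$,
\[
\rho_\ell(\mu,\nu)\le2C\e_n+
\sum_{x\ne0}\frac{k_n(x)}{\ell(x)}\,|\mu(\delta_x)-\nu(\delta_x)|.
\]
The sum has only finitely many non-zero terms. So $\rho_\ell$ is
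bounded, and if a net of states $\mu_\alpha$ converges weak-$*$ to
$\nu$, then $\limsup_\alpha\rho_\ell(\mu_\alpha,\nu)\le2C\e_n$ for
every $n$. Thus $\rho_\ell(\mu_\alpha,\nu)\to0$.

Conversely, suppose that $\rho_\ell(\mu_\alpha,\nu)\to0$. Since
$L_\ell(\delta_x)\le\ell(x)$, for each $x\in G$ we have
\[
|\mu_\alpha(\delta_x)-\nu(\delta_x)|
\le\ell(x)\rho_\ell(\mu_\alpha,\nu)\longrightarrow0 .
\]
The $\delta_x$ span a dense subspace of $A$, and states have norm $1$.
So $\mu_\alpha\to\nu$ in the weak-$*$ topology.
\end{proof}

\section{Other length functions}
\label{sec4}

We have shown that $L_\ell$ is a Lip-norm on $C^*(\Z^d,c)$ for every
length function that is bounded below by a positive multiple of $|x|$.
This includes the weighted word lengths suggested at the end of
section~9 of \cite{R3}, which also fall under \cite{CR} and
\cite{LW1}.

The lower bound is exactly what an estimate for the derivations
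requires. Indeed, if $\|X_jf\|\le KL_\ell(f)$ for all $j$ and $f$,
then the choice $f=\delta_x$ gives $|x|\le dK\ell(x)$. So our argument
does not reach the length functions $|n|^\gamma$ on $\Z$ with
$0<\gamma<1$, which lie outside the Main Theorem. For those, as for
non-Abelian nilpotent groups, we refer the reader to \cite{CR}.

\end{document}
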